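\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\tdeg}{tr.deg}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\size}{size}

\newcommand{\Fq}{\mathbb{F}_{q}}
\newcommand{\ki}{k_{\infty}}
\newcommand{\Ci}{\mathbb{C}_{\infty}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\ep}{\varepsilon}

\title{Lower bounds and vanishing for the local height of a Drinfeld module at infinity}
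\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\phi$ be a Drinfeld module over the separable closure of $k=\Fq(\theta)$ and $\lambda$ its local canonical height at an infinite place.
We prove that the value of $\lambda$ at an algebraic point is either zero or at least $q^{-s^{C}}$, where $s$ bounds the total degree of the minimal polynomial of the point and $C$ depends only on $\phi$.
We also determine the algebraic points at which $\lambda$ vanishes, that is, the algebraic points of the Julia set of $\phi$.
In particular, we give a necessary and sufficient condition for all of them to be torsion.
\end{abstract}

\section{Introduction}
Let $A:=\Fq[\theta]$, $k:=\Fq(\theta)$ and $\ki:=\Fq(\!(\theta^{-1})\!)$, and let $p$ be their characteristic.
We work inside a completed algebraic closure $\Ci$ of $\ki$ with $|\theta|=q$, write $\kb$ for the set of its elements algebraic over $k$, and take all logarithms of real numbers to the base $q$.
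We fix a Drinfeld module $\phi$ of rank $r\geq1$, given by
$$\phi_{\theta}(x)=\theta x+\kappa_{1}x^{q}+\cdots+\kappa_{r}x^{q^{r}},$$
whose coefficients $\kappa_{i}\in\kb$ are separable over $k$.
Let $\Lambda$ be the kernel of its exponential $\exp_{\phi}$, and put $V:=k\Lambda$ and $V_{\infty}:=\ki\Lambda$.
Denis (\cite{Den}) attached a canonical height to $\phi$, and Poonen (\cite{Poo}) decomposed it into local heights.
The local height at infinity is
$$\lambda(x):=\lim_{n\to\infty}q^{-rn}\log\max\{1,|\phi_{\theta^{n}}(x)|\}.$$
Its zero set is the Julia set $J=\exp_{\phi}(V_{\infty})$, a Cantor set in which the torsion points are dense.

At a finite place, Ghioca (\cite{Ghi}) bounded a non-zero local height from below by a negative power of the degree of the point.
He also showed that this fails at infinity, already for the Carlitz module.
Two questions thus remain at that place: how small a non-zero value $\lambda(x)$ with $x\in\kb$ can be, and which $x\in\kb$ satisfy $\lambda(x)=0$.
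They resemble Mahler's questions (\cite{Mah}) on rational numbers near, and algebraic numbers in, the middle-third Cantor set.
Ghioca and Tucker (\cite{GT}) controlled the orbits of algebraic points of $J$ by Bosser's estimate for linear forms in Drinfeld logarithms (\cite{Bos}).
That estimate does not answer the two questions, because the distance to $V_{\infty}$ involves linear forms with arbitrary coefficients in $\ki$.

For $x\in\kb$, let $s(x)$ be $2$ plus the total degree of the minimal polynomial of $x$ in $\Fq[\theta,X]$.
Our first result is the following:

\begin{theo}\label{gap}
There is a constant $C=C(\phi)$ such that every $x\in\kb$ satisfies
$$\lambda(x)=0\qquad\text{or}\qquad\lambda(x)\geq q^{-s(x)^{C}}.$$
\end{theo}

We call a $k$-subspace $U$ of $V$ \emph{special} if $\ki U$ is spanned over $\ki$ by elements of $\kb$.
A sum of special subspaces is special, so there is a largest one, denoted by $U_{\phi}$.
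For instance, $U_{\phi}=V$ for the Carlitz module, whose periods lie in $(-\theta)^{1/(q-1)}\ki$.
The second question has the following answer:

\begin{theo}\label{zero}
$(1)$ A point $x\in\kb$ satisfies $\lambda(x)=0$ if and only if it is the sum of a torsion point and a point of $\exp_{\phi}(\ki U_{\phi})$.

$(2)$ If $U_{\phi}=0$, then every algebraic point of $J$ is torsion.
If $U_{\phi}\neq0$, then the non-torsion algebraic points of $J$ are dense in $J$.
\end{theo}

\begin{rema}
By Theorem \ref{gap}, an unbounded orbit of a point $x\in\kb$ leaves any fixed disc after a number of steps polynomial in $s(x)$.
This number can grow at least linearly: take $x=\theta^{-n}x_{0}$ with $x_{0}\in\kb$ outside $\ki(\kappa_{1},\dots,\kappa_{r},\Lambda)$.
We have not found the best exponent $C$, and we do not treat inseparable coefficients $\kappa_{i}$.
Our results are local and do not bear on Denis' analogue of Lehmer's conjecture for the global height.
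\end{rema}

\begin{rema}\label{criterion}
Suppose that $\kappa_{i}\in k$ for all $i$ and that $\End(\phi)=A$, endomorphisms being taken over $\kb$.
The absolute Galois group of $\ki$ acts on $V$; let $\cR\subset\End_{k}(V)$ be the $k$-span of its image.
Lemma \ref{rows} and Theorem \ref{CP} (2) below show that $U$ is special if and only if the space $\cR|_{U}$ of restrictions to $U$ has dimension $\dim U$.
In particular, $U_{\phi}=0$ if $r\geq2$ and $\cR=\End_{k}(V)$.

The algebra $\cR$ can often be read off from $\phi[\theta]$.
Take a successive minimum basis $\omega_{1},\dots,\omega_{r}$ of $\Lambda$, which is orthogonal over $\ki$ (see \cite{Gek}).
Then $|\exp_{\phi}(\omega_{1}/\theta)|=|\omega_{1}|/q$, and $|\exp_{\phi}(\omega_{r}/\theta)|\geq|\omega_{r}|/q$ by (\ref{expand}) below.
It follows that the non-zero points of $\phi[\theta]$ all have the same absolute value if and only if $|\omega_{1}|=|\omega_{r}|$.
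In that case $\sum\Fq\omega_{i}$ is Galois stable, so $V\cong k\otimes_{\Fq}\phi[\theta]$ as Galois modules.
\end{rema}

In every rank greater than one there are modules for which a single local height detects torsion:

\begin{coro}
Let $r\geq2$ and $\phi_{\theta}(x)=\theta x+x^{q}+\theta^{2}x^{q^{r}}$.
Then $\lambda(x)\geq q^{-s(x)^{C}}$ for every non-torsion $x\in\kb$.
\end{coro}

\begin{proof}
The reduction of $\phi$ modulo $\theta$ has rank one, so $\End(\phi)=A$.
Choose $\pi$ with $\pi^{q^{r}-1}=-1/\theta$.
By Hensel's lemma, reducing $x/\pi$ identifies $\phi[\theta]$ with $\mathbb{F}_{q^{r}}$.
Inertia acts through all of $\mathbb{F}_{q^{r}}^{\times}$, and a suitable Frobenius element acts by $\zeta\mapsto\zeta^{q}$.
These maps generate $\End_{\Fq}(\mathbb{F}_{q^{r}})$, so Remark \ref{criterion} applies.
\end{proof}

\begin{coro}
Let $\phi$ have rank two and coefficients in $k$, with $\End(\phi)=A$, and put $j:=\kappa_{1}^{q+1}/\kappa_{2}$.
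Every algebraic point of $J$ is torsion if and only if
$$\deg j<q\quad\text{and}\quad\deg j\not\equiv-1\pmod{q+1}.$$
\end{coro}

\begin{proof}
A proper subalgebra of $\Mat_{2}(k)$ stabilizes a line or is a quadratic field.
By Remark \ref{criterion}, we therefore have $U_{\phi}=0$ if and only if $\cR=\End_{k}(V)$.
Put $a:=j/\theta^{q}$, which is non-zero since $\End(\phi)=A$.
The map $x\mapsto\kappa_{1}x^{q-1}/\theta$ identifies the lines of $\phi[\theta]$ with the roots of $Y^{q+1}+aY+a$.

If $|a|>1$, the roots have different absolute values.
Then $|\omega_{1}|<|\omega_{2}|$, and $\cR$ stabilizes $k\omega_{1}$.
Assume from now on that $|a|\leq1$, so that $V\cong k\otimes\phi[\theta]$.
If $q+1$ divides $\deg a$, a rescaling of $Y$ gives a polynomial with reduction $Y^{q+1}+\beta Y+\alpha$, $\alpha\neq0$, which is separable.
The projective Galois image is then cyclic, and $\cR$ is commutative.

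Otherwise $|a|<1$, and no root lies in $\ki$.
If $\pi^{q+1}=-a$, reducing $Y/\pi$ identifies the roots with the $(q+1)$-st roots of unity.
Some inertia element acts by $\zeta\mapsto\xi\zeta$ with $\xi\neq1$, and a Frobenius element acts by $\zeta\mapsto\xi'\zeta^{-1}$.
Thus the projective Galois image fixes no line and is not cyclic, which forces $\cR=\End_{k}(V)$.
\end{proof}

Section \ref{review} collects what we need about Drinfeld logarithms and $t$-motives.
Theorems \ref{gap} and \ref{zero} are proved in Sections \ref{pf-gap} and \ref{pf-zero}.
Both proofs use conjugation over $\ki$: a logarithm $u$ lies in $V_{\infty}$ exactly when certain determinants formed from the conjugates of $u$ and of the periods vanish.
Waldschmidt (\cite{Wal}) related algebraic independence of logarithms to Mazur's density problem in a similar way.
For Theorem \ref{gap}, we make the method of Anderson, Brownawell and Papanikolas (\cite{ABP}) quantitative, uniformly in the difference equation, and so bound a non-zero determinant from below.
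For Theorem \ref{zero}, we show that the conjugates of $u$ are as algebraically independent over the periods as isogenies permit.
For a single Drinfeld module this is due to Chang and Papanikolas (\cite{CP}).
The conjugates of $\phi$ need not be isogenous, and we handle them together by computing the unipotent part of their joint Galois group.

\section{Review of Drinfeld logarithms and $t$-motives}\label{review}
We begin by comparing $\lambda$ with the distance to $V_{\infty}$.

\begin{lemm}\label{distance}
Let $u\in\Ci$ and $\delta:=\dist(u,V_{\infty})$.
If $\delta=0$, then $\lambda(\exp_{\phi}u)=0$.
In general, $\lambda(\exp_{\phi}u)\geq c\min\{1,\delta\}^{r}$ with $c=c(\phi)>0$.
\end{lemm}

\begin{proof}
The first claim holds because $V_{\infty}/\Lambda$ is compact.
The Newton polygon of $\exp_{\phi}(z)-y$ shows that it has a zero with $|z|\leq|y|$.
Hence
\begin{equation}\label{expand}
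|\exp_{\phi}(z)|\geq\dist(z,\Lambda)\qquad(z\in\Ci),
\end{equation}
and so $|\phi_{\theta^{n}}(\exp_{\phi}u)|\geq q^{n}\delta$.
It remains to note that $\lambda\circ\phi_{\theta}=q^{r}\lambda$ and that $\lambda(y)\geq1$ for all large $|y|$.
\end{proof}

Let $\T$ be the ring of power series in $t$ over $\Ci$ converging on $|t|\leq1$, let $\LL$ be its field of fractions, and put $F:=\Fq(t)$.
For $f=\sum a_{i}t^{i}$ we write $f^{(n)}:=\sum a_{i}^{q^{n}}t^{i}$ and $\|f\|_{R}:=\max|a_{i}|R^{i}$.
Twisting extends to $\LL$, and we apply both notations to matrices.
A matrix $\Phi\in\GL_{\ell}(\kb(t))$ defines a pre-$t$-motive in the sense of \cite{Pap}.
A trivialization of $\Phi$ is a matrix $\Psi\in\GL_{\ell}(\LL)$ with $\Psi^{(-1)}=\Phi\Psi$.
We write $Z_{\Psi}$ for the Zariski closure of $\Psi$ in $\GL_{\ell}$ over $\kb(t)$.

\begin{theo}[{\cite[Theorems 4.2.11, 4.3.1, 4.5.10, 5.2.2]{Pap}}]\label{Pap}
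Let $\Psi$ be a trivialization of $\Phi$.

$(1)$ There is a smooth $F$-subgroup $\Gamma_{\Psi}$ of $\GL_{\ell}$ with $\Gamma_{\Psi}(\overline{\LL})=\Psi^{-1}Z_{\Psi}(\overline{\LL})$.
It is the Tannakian group of the pre-$t$-motive defined by $\Phi$, and its dimension is $\tdeg_{\kb(t)}\kb(t)(\Psi)$.

$(2)$ If $\Phi$ has entries in $\kb[t]$, $\det\Phi\in\kb^{\times}(t-\theta)^{e}$ for some $e$, and $\Psi\in\GL_{\ell}(\T)$, then $\Psi$ is entire and $\dim\Gamma_{\Psi}=\tdeg_{\kb}\kb(\Psi(\theta))$.
\end{theo}

\begin{theo}[{\cite[Theorem 3.1.1, Proposition 3.1.3]{ABP}}]\label{ABP}
Let $\Phi$ be as in Theorem \ref{Pap} $(2)$, and let $\psi$ be a column over $\T$ with $\psi^{(-1)}=\Phi\psi$.
For every row $\rho$ over $\kb$ with $\rho\psi(\theta)=0$, there is a row $P$ over $\kb[t]$ with $P\psi=0$ and $P(\theta)=\rho$.
\end{theo}

We shall use the entire function $\Omega(t):=(-\theta)^{-q/(q-1)}\prod_{i\geq1}(1-t/\theta^{q^{i}})$.
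It is a unit of $\T$, does not vanish at $\theta$, and satisfies $\Omega^{(-1)}=(t-\theta)\Omega$.

We identify a homomorphism of Drinfeld modules over $\kb$ with its derivative, an element of $\kb$ which maps one lattice into the other.
Let $E\subset\kb$ be the fraction field of $\End(\phi)$.
Then $\cL:=\exp_{\phi}^{-1}(\kb)$ is an $E$-vector space containing $V$.
Write $\exp_{\phi}(z)=\sum\alpha_{i}z^{q^{i}}$.
For $u\in\cL$ and $x:=\exp_{\phi}(u)$, the Anderson generating function
\begin{equation}\label{agf}
f_{u}(t):=\sum_{i\geq0}\frac{\alpha_{i}u^{q^{i}}}{\theta^{q^{i}}-t}
\end{equation}
satisfies
\begin{equation}\label{feq}
\kappa_{1}f_{u}^{(1)}+\cdots+\kappa_{r}f_{u}^{(r)}=(t-\theta)f_{u}+x
\end{equation}
(see \cite[Section 4.2]{Pel} and \cite[Section 3.4]{CP}).
Let $\bff_{u}$ be the column with entries $f_{u}^{(1)},\dots,f_{u}^{(r)}$, and put
$$\psi_{u}:=\Omega\begin{bmatrix}1\\ \bff_{u}\end{bmatrix},\qquad
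\Phi_{x}:=\begin{bmatrix}
t-\theta&0&\cdots&0&0\\
-x&\kappa_{1}&\cdots&\kappa_{r-1}&\kappa_{r}\\
0&t-\theta&&&0\\
\vdots&&\ddots&&\vdots\\
0&&&t-\theta&0
\end{bmatrix}.$$
The column $\psi_{u}$ is entire, and (\ref{feq}) gives
\begin{equation}\label{system}
\psi_{u}^{(-1)}=\Phi_{x}\psi_{u},\qquad(x,-\kappa_{1},\dots,-\kappa_{r})\,\psi_{u}(\theta)=\Omega(\theta)u.
\end{equation}

For a basis $\omega_{1},\dots,\omega_{r}$ of $\Lambda$, the matrix $\Upsilon:=(\bff_{\omega_{1}},\dots,\bff_{\omega_{r}})$ lies in $\GL_{r}(\T)$.
It trivializes a pre-$t$-motive $M_{\phi}$, the dual of the one attached to $\phi$ in \cite[Sections 3.3, 3.4]{CP}.
The entries of $\bff_{u}(\theta)$ are, up to an invertible linear change over $\kb$, the quasi-logarithms considered there.
Thus the results of Chang and Papanikolas read as follows:

\begin{theo}[{\cite[Theorems 1.1.1, 1.2.2, 1.2.3, Section 3.3]{CP}}]\label{CP}
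$(1)$ The pre-$t$-motive $M_{\phi}$ is simple, and non-isogenous modules have non-isomorphic pre-$t$-motives.

$(2)$ The map $\kb\otimes_{E}V\to\Ci$ is injective.

$(3)$ If $u_{1},\dots,u_{n}\in\cL$ are $E$-linearly independent modulo $V$, then the $rn$ entries of the $\bff_{u_{j}}(\theta)$ are algebraically independent over $\kb(\Upsilon(\theta))$.
\end{theo}

Finally, $\Lambda$ is separable over $\ki$.
Indeed, for $\omega\in\Lambda$ and large $n$, the element $\omega/\theta^{n}$ is the value of the logarithm series at a torsion point.
We fix a finite Galois extension $L$ of $\ki$ containing $\Lambda$ and the $\kappa_{i}$, and put $H:=\Gal(L/\ki)$.
For $\sigma\in H$, the module $\sigma\phi$ is defined over $\kb$ and has lattice $\sigma\Lambda$, and $\sigma(\exp_{\phi}z)=\exp_{\sigma\phi}(\sigma z)$ for $z\in L$.
If $y_{1},\dots,y_{m}\in L$ are linearly independent over $\ki$, the matrix $(\sigma y_{j})_{\sigma,j}$ has rank $m$.

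\section{Proof of Theorem \ref{gap}}\label{pf-gap}
For $y\in\kb$, let $\size y$ be the maximum of $\log|y'|$ over the conjugates $y'$ of $y$ over $k$.
The size of a polynomial or of a matrix is the largest size of its coefficients.
If $y\neq0$ is integral over $A$ and has degree at most $d$, then taking the norm gives
\begin{equation}\label{liouville}
\log|y|\geq-d\size y.
\end{equation}

The auxiliary function in the next proof is that of \cite[Section 3]{ABP}.
Here it is only small at the interpolation points, and the growth condition lets us use only $O(\log S)$ of them.

\begin{theo}\label{separation}
For integers $\ell,D\geq1$ there is a constant $C=C(q,\ell,D)$ with the following property.
Let $S\geq2$ be an integer, $\Phi\in\Mat_{\ell}(\kb[t])$ a matrix of degree at most $D$ in $t$, $\rho$ a row of length $\ell$ over $\kb$, and $\psi$ an entire column with $\psi^{(-1)}=\Phi\psi$.
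Assume that

$(\mathrm{a})$ the coefficients of $\Phi$ and $\rho$ are integral over $A$, have size at most $S$, and generate a field $K$ of degree $d\leq S$ over $k$;

$(\mathrm{b})$ $\log\|\psi\|_{R}\leq S+Dmq^{m}$ whenever $R=q^{q^{m}}$ and $m\geq1$ is an integer.

\noindent Then $\rho\psi(\theta)=0$ or $\log|\rho\psi(\theta)|\geq-S^{C}$.
\end{theo}

\begin{proof}
Put $\ep:=\rho\psi(\theta)$; we may assume that $0<|\ep|\leq1$.
Implied constants depend only on $q$, $\ell$ and $D$.
Let $m\geq1$ be an integer to be chosen at the end, and put
$$N':=Dm+1,\qquad N:=2\ell N',\qquad X:=q^{N}(S^{2}+N).$$
For $0\leq\nu<N$, let $\theta_{\nu}:=\theta^{q^{\nu}}$ and
$$\rho_{\nu}:=\rho^{(\nu)}\cdot(\Phi^{(\nu+1)}\cdots\Phi^{(N)})(\theta_{\nu}).$$
These rows have size $O(X)$.
Since $\psi^{(\nu)}=\Phi^{(\nu+1)}\cdots\Phi^{(N)}\psi^{(N)}$, we have $\rho_{\nu}\psi^{(N)}(\theta_{\nu})=\ep^{q^{\nu}}$.

Let $\cO$ be the integral closure of $A$ in $K$.
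We first look for a row $P$ over $\cO[t]$ of degree less than $N-N'$ and elements $y_{\nu}\in\cO$ such that
\begin{equation}\label{interp}
P(\theta_{\nu})=y_{\nu}\rho_{\nu}\qquad(0\leq\nu<N).
\end{equation}
These are $\ell N$ linear equations in $\ell N+N/2$ unknowns, with coefficients in $\cO$ of size at most an integer $T=O(X)$.
The monomials of degree less than $d$ in the coefficients of $\Phi$ and $\rho$ span $K$ over $k$.
So $K$ has a basis $\beta_{1},\dots,\beta_{d}\in\cO$ of size at most $S^{2}$.
Let each unknown run through the $\Fq$-span of the $\theta^{i}\beta_{j}$ with $0\leq i<B$, which has dimension $dB$.
The space $\cO_{b}$ of elements of $\cO$ of size at most $b$ has dimension at most $d(b+1)$, because $\cO_{-1}=0$ and $\cO_{b}/\theta\cO_{b-1}$ embeds in $\cO/\theta\cO$.
Thus a non-zero solution exists as soon as
$$(\ell N+N/2)B>\ell N(B+S^{2}+T+1).$$
We obtain a non-zero solution of (\ref{interp}) of size $O(X)$.
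Some $y_{\nu}$ is non-zero, since otherwise $P$ would vanish at $N$ points and be zero too.
The entire function $G:=P\psi^{(N)}$ satisfies
$$G(\theta_{\nu})=y_{\nu}\ep^{q^{\nu}},$$
and therefore $G\neq0$.

Next we bound $\|G\|_{1}$ from below.
For $0\leq i\leq\ell$ we have $G^{(i)}=P_{i}\psi^{(N+\ell)}$, where
$$P_{i}:=P^{(i)}\Phi^{(N+i+1)}\cdots\Phi^{(N+\ell)}$$
is a row over $\cO[t]$ of size $O(X)$.
These $\ell+1$ rows are linearly dependent.
Cramer's rule gives $a_{0},\dots,a_{\ell}\in\cO[t]$ of size $O(X)$, not all zero, with $\sum a_{i}G^{(i)}=0$.
Two non-zero terms of this sum have the same norm, so
$$(q^{j}-q^{i})\log\|G\|_{1}=\log\|a_{i}\|_{1}-\log\|a_{j}\|_{1}$$
for some $i<j$ with $a_{i}a_{j}\neq0$.
By (\ref{liouville}), there is a constant $c=c(q,\ell,D)\geq1$ such that
\begin{equation}\label{lower}
\log\|G\|_{1}\geq-cSX.
\end{equation}

For the upper bound, write $G=QG_{1}+I$, where $Q:=\prod_{\nu}(t-\theta_{\nu})$, the function $G_{1}$ is entire, and $I$ is a polynomial of degree less than $N$.
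Since $|\theta_{\nu}-\theta_{\mu}|\geq\|t-\theta_{\mu}\|_{1}$ for $\mu\neq\nu$, Lagrange's formula gives $\|I\|_{1}\leq\max|G(\theta_{\nu})|$.
Take $R:=q^{q^{N+m}}$.
All zeros of $Q$ lie in $|t|\leq R$, so Weierstrass division gives $\|G_{1}\|_{1}\leq\|G_{1}\|_{R}\leq R^{-N}\|G\|_{R}$.
Moreover $\log\|Q\|_{1}\leq q^{N}$, and (b) yields
$$\log\|G\|_{R}\leq O(X)+(N-N')q^{N+m}+q^{N}(S+Dmq^{m}).$$
After enlarging $c$, which remains independent of $m$, we get
$$\log\|I\|_{1}\leq cX+\log|\ep|,\qquad\log\|QG_{1}\|_{1}\leq cX-q^{N+m}.$$

Now let $m$ be the least positive integer with $q^{m}>2cS(S^{2}+N)$.
As $N$ is linear in $m$, we have $N=O(\log S)$ and $X\leq S^{O(1)}$.
For this choice $\log\|QG_{1}\|_{1}<-cSX$, so (\ref{lower}) holds with $I$ in place of $G$.
Hence $\log|\ep|\geq-2cSX\geq-S^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Implied constants now depend only on $\phi$.
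Let $x=\exp_{\phi}(u)\in\kb$ with $\lambda(x)>0$, and put $s:=s(x)$ and $\delta:=\dist(u,V_{\infty})$.
By Lemma \ref{distance}, we have $\delta>0$, and it suffices to show that $\log\delta\geq-s^{O(1)}$.
We may assume that $\delta<1$ and that $\exp_{\phi}$ is an isometry on $|z|\leq\delta$, inverted there by the logarithm series.
Changing $u$ by a period, we may also assume that $|u|=O(1)$.
Choose $v\in V_{\infty}$ with $|u-v|=\delta$.
Then $x_{0}:=\exp_{\phi}(v)$ lies in $L$ and $|x-x_{0}|=\delta$.

Suppose first that $x\notin L$.
Recall that $\log|y|\geq-s(y)$ for every non-zero $y\in\kb$.
If $x$ has a conjugate $x'\neq x$ over $L$, then $0<|x-x'|\leq\delta$ and $s(x-x')\leq s^{O(1)}$, and we are done.
Otherwise $x$ is purely inseparable over $L$.
Then $y:=x^{p^{e}}\in L\smallsetminus L^{p}$ for some $e\geq1$ with $p^{e}\leq s$.
The derivation $\partial=d/d\theta$ of $\ki$ extends to $L$.
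It has kernel $L^{p}$ and satisfies $|\partial z|=O(|z|)$.
Hence
$$0<|\partial y|=|\partial(y-x_{0}^{p^{e}})|=O(\delta).$$
Since $L/k$ is separable, so is $y$ over $k$.
Differentiating its minimal polynomial shows that $\partial y\in\kb$ and $s(\partial y)\leq s^{O(1)}$, and we are done again.

Suppose now that $x\in L$.
Applying the logarithm series to $x-x_{0}$, we find that $u\in L$.
Let $z_{1},\dots,z_{r}$ be a basis of $\Lambda$ and put $z_{0}:=u$.
These $r+1$ elements are linearly independent over $\ki$, so there are $\sigma_{0},\dots,\sigma_{r}\in H$ with
$$\Delta:=\det(\sigma_{i}z_{j})_{0\leq i,j\leq r}\neq0.$$
Replacing $u$ by $u-v$ does not change $\Delta$, so $|\Delta|=O(\delta)$.

Each $\sigma_{i}z_{j}$ is a logarithm of $0$ or of $\sigma_{i}x$ on $\sigma_{i}\phi$, and has an associated column as in (\ref{system}).
For every permutation $\pi$ of $\{0,\dots,r\}$, form the Kronecker product of the columns associated with $\sigma_{i}z_{\pi(i)}$, $0\leq i\leq r$.
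Stack these products into one column $\psi$.
By (\ref{system}), there are $\Phi$ and $\rho$ with
$$\psi^{(-1)}=\Phi\psi,\qquad\rho\psi(\theta)=\Omega(\theta)^{r+1}\Delta.$$
The length of $\psi$ and the degree of $\Phi$ depend only on $r$.
The coefficients of $\Phi$ and $\rho$ are polynomials of bounded degree in $\theta$, the $\sigma_{i}\kappa_{j}$ and the $\sigma_{i}x$.
Let $a\in A$ be a common denominator for them of degree $O(s)$, and replace $(\Phi,\rho,\psi)$ by $(a^{q-1}\Phi,a^{q}\rho,a^{-q}\psi)$.
This preserves both equations, and condition (a) of Theorem \ref{separation} holds with $S=s^{O(1)}$.

For $R=q^{q^{m}}$ we have $\log\|\Omega\|_{R}\leq mq^{m}$.
The elements $\sigma_{i}z_{j}$ are bounded independently of $x$, so (\ref{agf}) shows that their columns have norm $O(\|\Omega\|_{R})$.
Thus (b) holds as well, with $D=O(1)$.
We conclude that $\log|\Delta|\geq-s^{O(1)}$, and hence $\log\delta\geq-s^{O(1)}$.
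\end{proof}

\section{Proof of Theorem \ref{zero}}\label{pf-zero}
Let $\phi_{1},\dots,\phi_{h}$ be pairwise non-isogenous Drinfeld modules of rank $r$ over $\kb$.
We write $E_{i}$, $V_{i}$, $\cL_{i}$, $\Upsilon_{i}$ and $M_{i}$ for the objects attached to $\phi_{i}$ as in Section \ref{review}.
We first extend Theorem \ref{CP} to this family.
As in \cite[Section 6]{Pap}, \cite{Har} and \cite{CP}, the unipotent part of the Galois group is studied through the action of the quotient on it.

\begin{theo}\label{several}
$(1)$ The map $\bigoplus_{i}\kb\otimes_{E_{i}}V_{i}\to\Ci$ is injective.

$(2)$ For each $i$, let $u_{i1},\dots,u_{in_{i}}\in\cL_{i}$ be $E_{i}$-linearly independent modulo $V_{i}$.
Then all the $u_{ij}$ together are algebraically independent over $\kb(V_{1},\dots,V_{h})$.
\end{theo}

\begin{proof}
(1) Suppose that $\sum y_{i}=0$ with $y_{i}\in\kb V_{i}$.
By (\ref{system}), $\Omega(\theta)y_{i}$ is a linear form over $\kb$ in the entries of $(\Omega\Upsilon_{i})(\theta)$.
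Apply Theorem \ref{ABP} to the column made of all the columns of the $\Omega\Upsilon_{i}$.
It gives $\kb[t]$-linear combinations $g_{i}$ of the entries of $\Upsilon_{i}$ with $\sum g_{i}=0$ and $g_{i}(\theta)=y_{i}$.
The $\kb(t)$-span of the entries of $\Upsilon_{i}$ is a quotient of $M_{i}^{\oplus r}$.
By Theorem \ref{CP} (1), the sum of these spans is direct.
Hence all $g_{i}$ and $y_{i}$ vanish, and Theorem \ref{CP} (2) finishes the proof.

(2) Adding logarithms if necessary, we assume that all $n_{i}$ are positive.
Let $\cU$ be the block diagonal matrix with $n_{i}$ blocks $\Upsilon_{i}$ for each $i$, let $\bff$ be the corresponding stack of the columns $\bff_{u_{ij}}$, and put
$$\Psi:=\begin{bmatrix}\cU&\bff\\0&1\end{bmatrix}.$$
By (\ref{system}), Theorem \ref{Pap} (2) applies to $\Omega\Psi$.
The same equations show that $\Omega\det\Upsilon_{1}\in\kb^{\times}F^{\times}$.
Hence $\Omega\in\kb(t)(\Upsilon_{1})$ and $\Omega(\theta)\in\kb(\Upsilon_{1}(\theta))$, and so $\dim\Gamma_{\Psi}=\tdeg_{\kb}\kb(\Psi(\theta))$.
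This also holds when $\bff$ is replaced by $0$.
Therefore
\begin{equation}\label{dimension}
\dim\Gamma_{\Psi}-\dim\Gamma_{\cU}=\tdeg_{\kb(\cU(\theta))}\kb(\Psi(\theta)).
\end{equation}

The group $\Gamma_{\Psi}(\Fb)$ consists of affine transformations of $W:=\bigoplus W_{i}$, where $W_{i}:=\Fb^{rn_{i}}$.
By Tannakian duality, taking linear parts maps it onto $\Gamma_{\cU}(\Fb)$.
Let $W'\subset W$ be the kernel, viewed as a group of translations.
It is stable under $\Gamma_{\cU}(\Fb)$, and its dimension is given by (\ref{dimension}).
We shall prove that $W'=W$.
The entries of $\bff(\theta)$ are then algebraically independent over $\kb(\cU(\theta))$, which implies (2) by (\ref{system}).

We first show that $\Gamma_{\cU}$ contains the scalars.
By Theorem \ref{Pap} (1), it suffices to show that the ideal of relations among the entries of $\cU$ is homogeneous.
Let $\mathfrak{o}$ be the local ring of $\kb(t)$ at $t=\infty$.
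Let $f$ be the generating function of a period of one of our modules, whose coefficients we again call $\kappa_{l}$.
Twist (\ref{feq}) by $0,-1,\dots,1-r$ in turn.
For $0\leq j<r$, this expresses $tf^{(-j)}$ as an $\mathfrak{o}$-linear combination of $f^{(1)},\dots,f^{(r)}$, whose coefficients agree modulo $t^{-1}$ with those of $\sum_{l>j}\kappa_{l}^{(-j)}f^{(l-j)}$.
Since $\kappa_{r}\neq0$, it follows that
$$\Upsilon_{i}^{(-r)}\in t^{-1}\GL_{r}(\mathfrak{o})\Upsilon_{i}.$$
Let $N_{e}\subset\LL$ be the $\mathfrak{o}$-span of the monomials of degree $e$ in the entries of $\cU$.
Then $N_{e}^{(-r)}=t^{-e}N_{e}$.
Suppose that $g_{0}+\cdots+g_{d}=0$ with $g_{e}\in\kb(t)N_{e}$.
The lattice $\sum_{e\leq d}N_{e}$ defines an order of vanishing at $t=\infty$ on its $\kb(t)$-span.
On $\kb(t)N_{e}$ this differs by a bounded amount from the order defined by $N_{e}$.
So if $g_{e}\neq0$, the order of $g_{e}^{(-rn)}$ is $en+O(1)$ as $n\to\infty$.
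For large $n$ these orders are distinct, and hence all $g_{e}$ vanish.
This proves the homogeneity.

Consequently $W'$ is an $\Fb$-subspace of $W$.
Choose $\gamma\in\Gamma_{\Psi}(\Fb)$ whose linear part is a scalar $a\neq1$.
The group $\Gamma_{\Psi}(\Fb)$ maps onto the analogous group for $\phi_{i}$ alone.
The latter contains all translations of $W_{i}$, by (\ref{dimension}) and Theorem \ref{CP} (3).
Given $w\in W_{i}$, lift the translation by $w$ to $\gamma'\in\Gamma_{\Psi}(\Fb)$.
Then $\gamma\gamma'\gamma^{-1}\gamma'^{-1}$ lies in $W'$ and has $i$-th component $(a-1)w$.
Thus $W'$ projects onto each $W_{i}$.

Since $\Gamma_{\cU}$ is smooth, the $\Fb$-span of $\Gamma_{\cU}(\Fb)$ is obtained from an $F$-algebra by extension of scalars.
The representations attached to the $M_{i}$ are pairwise non-isomorphic simple modules over that algebra.
By the density theorem, the span therefore contains the projections $W\to W_{i}$.
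They preserve $W'$, and so $W'=W$.
\end{proof}

Put $n:=[L:\ki]$.
By Krasner's lemma, $L$ has a basis $e_{1},\dots,e_{n}$ over $\ki$ contained in $\kb$.
For any such basis, $(\sigma e_{l})_{\sigma,l}\in\GL_{n}(\kb)$.

\begin{lemm}\label{rows}
Let $U\subset V$ be a $k$-subspace of dimension $m$.
The $\kb$-span of the maps $\sigma|_{U}\in\Hom_{k}(U,\Ci)$, $\sigma\in H$, has dimension at least $m$.
Equality holds if and only if $U$ is special.
\end{lemm}

\begin{proof}
A basis $v_{1},\dots,v_{m}$ of $U$ is linearly independent over $\ki$, because $\Lambda$ is discrete.
We have $(\sigma v_{j})=(\sigma e_{l})B$, where $B$ is an $n\times m$ matrix over $\ki$ of rank $m$.
The span in question is thus the $\kb$-span of the rows of $B$.
Choose $m$ rows which form an invertible matrix $B_{0}$.
The span has dimension at least $m$, with equality if and only if $BB_{0}^{-1}$ has entries in $\kb$.
In that case the columns of $BB_{0}^{-1}$ are the coordinates of a basis of $\ki U$ contained in $\kb$.
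Conversely, if $\ki U$ has such a basis, then $(\sigma v_{j})$ is a matrix over $\kb$ times an $m\times m$ matrix, and its rows span at most $m$ dimensions over $\kb$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
Let $\phi_{1},\dots,\phi_{h}$ represent the isogeny classes of the modules $\sigma\phi$, and let $H_{i}$ be the set of $\sigma\in H$ belonging to the $i$-th class.
For $\sigma\in H_{i}$, fix an isogeny $c_{\sigma}\in\kb^{\times}$ from $\sigma\phi$ to $\phi_{i}$.
For a $k$-subspace $U\subset V$, let
$$T_{i}(U)\subset\Hom_{k}(U,V_{i})$$
be the $E_{i}$-span of the maps $c_{\sigma}\sigma|_{U}$ with $\sigma\in H_{i}$.

(1) The condition is sufficient by Lemma \ref{distance}, since the torsion points form $\exp_{\phi}(V)$.
Conversely, let $x\in\kb$ satisfy $\lambda(x)=0$, so that $x=\exp_{\phi}(u)$ with $u\in V_{\infty}$.
Write the class of $u$ in $V_{\infty}/V=(\ki/k)\otimes_{k}V$ as a shortest sum of pure tensors.
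After changing $x$ by a torsion point, we have
$$u=b_{1}v_{1}+\cdots+b_{m}v_{m},$$
where $v_{1},\dots,v_{m}\in V$ and $1,b_{1},\dots,b_{m}\in\ki$ are both linearly independent over $k$.
We show that $U:=\sum kv_{j}$ is special.

For $\alpha\in T_{i}(U)$, put $u_{\alpha}:=\sum b_{j}\alpha(v_{j})$.
This is $E_{i}$-linear in $\alpha$, and it equals $c_{\sigma}\sigma(u)$ for $\alpha=c_{\sigma}\sigma|_{U}$.
Hence $u_{\alpha}\in\cL_{i}$.
If $u_{\alpha}\in V_{i}$, then $\alpha=0$, because $\ki\otimes_{k}V_{i}\to\Ci$ is injective and $1,b_{1},\dots,b_{m}$ are linearly independent over $k$.
So $T_{i}(U)$ embeds in $\cL_{i}/V_{i}$.
Let $\alpha$ run through bases of all the $T_{i}(U)$.
By Theorem \ref{several} (2), the resulting $u_{\alpha}$ are algebraically independent over $\mathcal{P}:=\kb(V_{1},\dots,V_{h})$.
They all lie in $\mathcal{P}(b_{1},\dots,b_{m})$, and therefore
$$\sum_{i}\dim_{E_{i}}T_{i}(U)\leq m.$$
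The $\kb$-span of the $\sigma|_{U}$ thus has dimension at most $m$.
By Lemma \ref{rows}, $U$ is special, and $u\in\ki U_{\phi}$.

(2) The first assertion follows from (1).
Assume that $U:=U_{\phi}$ has dimension $m\geq1$, and put $Y:=\ki U$.
Theorem \ref{several} (1) and Lemma \ref{rows} give $\sum_{i}\dim_{E_{i}}T_{i}(U)=m$.
Hence there are $n-m$ linearly independent relations, each of the form
$$\sum_{\sigma\in H_{i}}a_{\sigma}\,\sigma|_{U}=0,\qquad a_{\sigma}\in\Hom(\sigma\phi,\phi_{i}),$$
for some $i$.
Replace each $a_{\sigma}$ by the additive polynomial whose derivative it is.
We obtain additive polynomials $Q_{1},\dots,Q_{n-m}$ over $\kb$ in variables $(X_{\sigma})_{\sigma\in H}$, which vanish at $(\sigma x)_{\sigma}$ for all $x\in\exp_{\phi}(Y)$.

Choose the basis $e_{1},\dots,e_{n}\in\kb$ of $L$ so that $e_{1},\dots,e_{m}$ span $Y$.
The coordinates of $y\in L$ in this basis are $p_{l}((\sigma y)_{\sigma})$, where $p_{1},\dots,p_{n}$ are linear forms over $\kb$.
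The common kernel of the linear parts of the $Q_{j}$ is spanned by the vectors $(\sigma e_{l})_{\sigma}$ with $l\leq m$.
Thus the map
$$(Q_{1},\dots,Q_{n-m},p_{1},\dots,p_{m})$$
has a constant invertible Jacobian matrix, and its fibers are finite.
Let $\mathrm{pr}\colon L\to Y$ be the projection along $e_{m+1},\dots,e_{n}$.
It follows that every $x\in\exp_{\phi}(Y)$ with $\mathrm{pr}(x)\in\sum_{l\leq m}ke_{l}$ is algebraic.
Only finitely many of these points are torsion.
Indeed, torsion points have bounded Weil height, so for them the coordinates of $\mathrm{pr}(x)$ lie in a finite subset of $k$.

The additive map $z\mapsto\mathrm{pr}(\exp_{\phi}z)=z+O(|z|^{q})$ is a bijective isometry of a small ball $Y_{0}$ about $0$ in $Y$.
Since $k$ is dense in $\ki$, the non-torsion algebraic points are dense in $\exp_{\phi}(Y_{0})$, and in particular one exists.
Its translates by torsion points are dense in $J$.
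\end{proof}

\begin{rema}
By Lemma \ref{rows}, the inequality $\sum_{i}\dim_{E_{i}}T_{i}(U)\leq m$ in the proof of (1) is an equality.
Hence the coefficients $b_{1},\dots,b_{m}$ attached to an alg algebraic point of $J$ are algebraically independent over the field generated over $\kb$ by the periods of all the modules $\sigma\phi$.
\end{rema}

\end{document}
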